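\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{appprop}{Proposition}
\renewcommand{\theappprop}{A.\arabic{appprop}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\uv}{\underline v}

\title{Reputation and Private Sunspots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reputational bargaining game of \citet{AG} when the players privately observe correlated signals before the concession stage. The signals are irrelevant to payoffs and independent of who is committed. Without them, the equilibrium is unique, and vanishing commitment probabilities of the same order select the Rubinstein division. With them, the selection disappears: every feasible payoff pair can be approximated in equilibrium when the set of demands is rich. We find the sharp boundary of this folk theorem. For fixed demands and commitment probabilities $z_1,z_2\to0$, player $i$ prevails in every correlated equilibrium if $\log(1/z_j)/\log^2(1/z_i)$ stays above an explicit constant. If both players' ratios stay below their constants, every feasible and individually rational payoff pair is a limit of equilibrium payoffs.
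\end{abstract}

\section{Introduction}

A small chance of obstinacy makes bargaining determinate. Under complete information, either side of a war of attrition can be made to lose. \citet{AG} (henceforth AG) show that once each player may be a behavioral type who never concedes, a single equilibrium remains. When such types are rare and their demands varied, it approximates the division of \citet{Rub82}. The argument treats the two concession times as independent. Yet negotiators read overlapping news and hire advisers who know each other, so their plans may be correlated in ways that neither fully observes. We ask whether reputation still selects an outcome in correlated equilibrium. To our knowledge, this question has not been answered.

We make one change to the AG game. Before the concession stage, each player privately observes a signal. The two signals may be correlated, but they are independent of the players' types and do not enter payoffs. We call such a pair a \emph{sunspot}. There is no communication. After the signals are observed, it is still common knowledge that player $i$ is thought to be behavioral with probability $z_i$.

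Our main finding is that this change undoes the selection. Fix two incompatible demands, and let $z_1$ and $z_2$ be of the same small order $z$. Then either player can be made to concede at once with probability $1-O(z)$, however patient that player is. Seven signals per player suffice, and their distribution is within $O(z)$ of an independent one. Every split between the two demands is a limit of equilibrium outcomes, and so is a delay that wastes the whole disputed surplus.

Reputation regains its force only when the two probabilities are very unequal, and we determine how unequal. Write $L_i=\log(1/z_i)$. In AG, player $i$ prevails when $L_j$ exceeds a constant times $L_i$. For her to prevail under every sunspot, the threshold for $L_j$ is instead
\[
\frac{L_i^2}{2\lambda_i d_i}.
\]
Here $\lambda_i$ is her AG concession rate, and $d_i$ is the longest she would wait for a concession that is certain to come. If neither player's threshold is reached, a folk theorem holds.

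The mechanism is as follows. In AG, a rational player gives up at a deadline because every opponent who remains is behavioral. She would also give up if those who remain were rational but planned to hold out for another $d_i$ units of time. Private signals let rational players stand in for behavioral ones in this way. The stand-ins need their own reason to wait, which they get from a second, less likely war of attrition with a later deadline. That war needs further stand-ins, and so on. Only the end of the chain has to rest on the winner's true commitment, so a tiny reputation can support a large probability of winning. The quadratic threshold measures the largest amplification that is possible.

The same forces determine payoffs when demands are chosen. With a rich set of demands, the only restriction beyond feasibility is that player $i$, whose discount rate is $r_i$, receives at least the limit of
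\[
\frac{2r_jL_j}{2r_jL_j+r_iL_i^2}.
\]
This limit is zero for both players whenever each commitment probability is bounded by a fixed positive power of the other. In contrast, AG's guarantee for probabilities of the same order is $r_j/(r_1+r_2)$.

We also consider two richer kinds of information. A reputation above the threshold still prevails when the signals are informative about types. No threshold survives when uninformative signals can arrive during the concession stage.

\subsection{Related Literature}

The selection of one equilibrium of a war of attrition by behavioral types goes back to \citet{KW} and \citet{KRW}. \citet{Myerson}, \citet{Kambe}, AG and \citet{AP} develop it into a theory of bargaining, which \citet{FW} survey. The predictions can change when behavioral types are allowed to act in more complicated ways \citep{Wol11,APS}. We keep AG's types, preferences and actions, and replace Nash equilibrium by correlated equilibrium \citep{Aumann,Forges}.

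The closest work is \citet{Fanning}. He shows that an uninformed mediator can raise the payoffs of rational bargainers by collecting private acceptances of a compromise and sometimes announcing a deal. The announcements depend on the players' reports and so carry information about types. A sunspot takes no reports, proposes no compromise and reveals nothing about types. We show that it nevertheless generates the entire individually rational set in the limit, and we identify when it stops doing so. The timed messages in Section~\ref{sec:discussion} use an idea that is present in Fanning's noisy protocol: a small remainder of rational opponents keeps a player waiting when the expected agreement fails to occur.

Other papers vary the players' beliefs. \citet{FS} obtain delay from private information about beliefs, and \citet{WY} obtain arbitrary bargaining outcomes by perturbing hierarchies of beliefs about payoffs. Sunspots leave the hierarchy of beliefs about types unchanged. \citet{Wol12} drops equilibrium and finds the share that a possibly committed player can guarantee knowing only that her opponent is rational. Our guarantee concerns constant demands and a common prior, and depends on both reputations.

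The construction borrows several familiar devices. Its chain of increasingly unlikely signals resembles the electronic mail game of \citet{Rub89}. Each link is an AG war of attrition. Wars of attrition that are tied together because one concession settles several of them appear in \citet{FK} and in \citet{KS}, where one rational party waits while the others fight. We apply this kind of linkage to the different signals of just two players. The staggered messages in Section~\ref{sec:discussion} are in the spirit of \citet{AB}.

Section~\ref{sec:model} sets up the game, and Section~\ref{sec:benchmark} recalls its solution without signals. Section~\ref{sec:main} gives the results for fixed demands, Section~\ref{sec:demands} lets the players choose their demands, and Section~\ref{sec:discussion} treats richer information. The Appendix contains all proofs, which rely on no outside results.

\section{Model}\label{sec:model}

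\paragraph{Players and demands.}
Players $1$ and $2$ divide a unit surplus. Throughout, $j$ denotes the opponent of $i$. Player $i$ demands $\alpha_i\in(0,1)$, with $\alpha_1+\alpha_2>1$. Her share from conceding and the size of the disputed surplus are
\[
\beta_i:=1-\alpha_j,\qquad D:=\alpha_1+\alpha_2-1=\alpha_i-\beta_i .
\]

\paragraph{Time, actions and payoffs.}
Time is continuous, and player $i$ discounts at rate $r_i>0$. Each player plans a concession time in $[0,\infty]$, and the first concession ends the game. If $i$ plans to concede at $t$ and $j$ at $s$, then $i$ receives
\[
u_i(t,s)=
\begin{cases}
\beta_ie^{-r_it}&\text{if }t<s,\\
\alpha_ie^{-r_is}&\text{if }s<t,\\
\tfrac12(\alpha_i+\beta_i)e^{-r_it}&\text{if }s=t,
\end{cases}
\]
where $e^{-\infty}=0$.

\paragraph{Types and information.}
Player $i$ is behavioral with probability $z_i\in(0,1)$ and rational otherwise. Types are independent and privately known. A behavioral player never concedes. A \emph{sunspot} is a pair of random signals $(x_1,x_2)$, with values in standard Borel spaces, that is independent of the pair of types. Player $i$ observes $x_i$ once, before time $0$.

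\paragraph{Equilibrium.}
A strategy of a rational player assigns a distribution of concession times to each of her signals. A pair of strategies is an \emph{equilibrium} if, for almost every signal, the assigned distribution is carried by times that maximize her conditional expected payoff.\footnote{Because the opponent may be behavioral, Bayes' rule applies after every history without a concession. A time that is optimal at the outset remains optimal until it is reached.} Let $\cE(z)$ be the set of expected payoff pairs of the rational types, taken over all sunspots and all equilibria, at the priors $z=(z_1,z_2)$. This set is convex, since a sunspot can include a public lottery over other sunspots.

\paragraph{Rates and horizons.}
Define
\[
\lambda_i:=\frac{r_j\beta_j}{D},\qquad
d_i:=\frac1{r_i}\log\frac{\alpha_i}{\beta_i},\qquad
L_i:=\log\frac1{z_i}.
\]
When $i$ concedes at hazard rate $\lambda_i$, her opponent is indifferent between conceding and waiting. The horizon $d_i$ solves $\alpha_ie^{-r_id_i}=\beta_i$, so $i$ will not wait longer than $d_i$ even for a certain concession.

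\section{Benchmark: Independent concession times}\label{sec:benchmark}

Without signals, AG show that the equilibrium is unique. Both players concede at the constant rates $\lambda_1,\lambda_2$ until the deadline $\min_k L_k/\lambda_k$. If $L_i/\lambda_i<L_j/\lambda_j$, player $j$ also concedes at time $0$ with probability
\[
1-z_j\,z_i^{-\lambda_j/\lambda_i}.
\]
As the priors vanish, player $i$ therefore obtains her demand whenever $\liminf L_j/L_i>\lambda_j/\lambda_i$. For priors of the same order, the player with the higher $\lambda_i$ wins.

A public sunspot changes nothing, since the players face the same game after each realization. Nor does a pair of independent signals, which is only a means of mixing. Any new outcome must come from signals that are both private and correlated.

\section{Analysis and Main Result}\label{sec:main}

For a deadline $T$, let $G_j^T$ be the measure on $(0,T]$ with density $\lambda_je^{\lambda_j(T-t)}$. Suppose that $i$'s belief about $j$'s concession time is proportional to $G_j^T$ plus a unit mass of opponents who never concede. Then $i$ is indifferent among all times in $(0,T]$ and does not wish to wait longer. This is her situation in the benchmark.

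A sunspot can supply the unit mass in two ways. It can \emph{back} a signal of $i$ by pairing it with rational opponents who wait beyond $T+d_i$. Or it can \emph{pad} the signal by pairing it with many opponents who are told to concede at time $0$. The rational ones among them leave at once. The behavioral ones, a fixed fraction $z_j$, stay and make up the required mass.

We use a sequence of deadlines $T_1<\dots<T_N$, one for each \emph{round}. Signal $k^+$ tells a player to concede just before $T_k$, and signal $k^-$ tells her to concede at a random earlier time. Signal $0$ tells her to concede immediately. A signal of round $k$ is either backed by the opponent's signal $(k+1)^+$ or padded with the opponent's signal $0$. Three rounds are enough to reverse the benchmark.

\begin{proposition}[Either player can win]\label{prop:seven}
Fix the demands, the discount rates, a player $i$ and a constant $B\ge1$. Suppose $1/B\le z_1/z_2\le B$ and $\bar z:=\max\{z_1,z_2\}$ is small enough. There are a sunspot with seven signals per player and an equilibrium such that:
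\begin{enumerate}
\item[(i)] the rational type of $j$ concedes at time $0$ with probability $1-O(\bar z)$, and the rational type of $i$ receives $\alpha_i-O(\bar z)$;
\item[(ii)] the distribution of the signals is within $O(\bar z)$ of a product distribution in total variation.
\end{enumerate}
\end{proposition}

\begin{table}[ht]
\centering
\[
\begin{array}{c|ccccccc}
x_1\backslash x_2&\;0\;&1^-&1^+&2^-&2^+&3^-&3^+\\\hline
0  &        &      &      &        &\bar z  &\bar z^2&\bar z^2\\
1^-&        &\bar z&\bar z&        &\bar z  &        &\\
1^+&1       &\bar z&\bar z&        &        &        &\\
2^-&\bar z  &      &      &\bar z^2&\bar z^2&        &\\
2^+&\bar z  &\bar z&\bar z&\bar z^2&\bar z^2&        &\\
3^-&\bar z^2&      &      &        &        &\bar z^3&\bar z^3\\
3^+&\bar z^2&      &      &\bar z^2&        &\bar z^3&\bar z^3
\end{array}
\]
\caption{Orders of magnitude of the signal probabilities when player $1$ wins. Blank cells have probability zero.}\label{tab:seven}
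\end{table}

Table~\ref{tab:seven} displays the sunspot, and Proposition~\ref{prop:chain} in the Appendix gives the exact weights for any number of rounds. Nearly all probability lies on $(1^+,0)$. There player $2$ concedes because player $1$ will hold out almost until $T_1$. If he fails to concede, she cannot conclude that he is behavioral. Rational opponents from round $1$ have probability of the same order, and they concede just fast enough to keep her waiting. They in turn are willing to give up by $T_1$ because those who outlast them mostly hold signal $2^+$.

We now describe all limit payoffs, for priors that may vanish at different speeds. A rational player can secure $\beta_i$ by conceding, so the largest conceivable limit set is the triangle
\[
\cV:=\{(v_1,v_2):\ v_1\ge\beta_1,\ v_2\ge\beta_2,\ v_1+v_2\le1\}.
\]
Define the thresholds
\[
\theta_i:=\frac1{2\lambda_id_i}
=\frac{r_i\,(\alpha_1+\alpha_2-1)}{2r_j(1-\alpha_i)\log\big(\alpha_i/(1-\alpha_j)\big)}.
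\]

\begin{proposition}[Equilibrium payoffs]\label{prop:main}
Consider any sequence of priors with $z_1,z_2\to0$.
\begin{enumerate}
\item[(i)] If $\limsup L_j/L_i^2<\theta_i$ for both $i$, then $\cE(z)\to\cV$ in Hausdorff distance. Moreover, every compact subset of the interior of $\cV$ is eventually contained in $\cE(z)$, and sunspots with finitely many signals suffice.
\item[(ii)] If $\liminf L_j/L_i^2>\theta_i$ for some $i$, then $\cE(z)$ converges to the single point at which $i$ receives $\alpha_i$ and $j$ receives $1-\alpha_i$.
\end{enumerate}
\end{proposition}

Part (i) covers $z_j=z_i^{K}$ for every fixed $K>0$. Thus an advantage in reputation of any polynomial size is worth nothing in the worst equilibrium.

To see where the constant comes from, suppose we want $i$ to lose although $z_j$ is far smaller than $z_i$. The deadlines must be at least $d_i$ apart, or $i$ would wait for the stand-ins. A stand-in who is still in the game at time $t$ has seen $i$ survive a hazard of about $\lambda_i$, so he assigns probability about $z_ie^{\lambda_it}$ to her being behavioral. His own round must be likely enough to compensate him for this risk. Each round can therefore be less likely than the previous one by a factor of about $z_ie^{\lambda_it}$, and the chain must end when this factor reaches one. The product of the factors is approximately
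\[
\exp\Big(-\frac1{d_i}\int_0^{L_i/\lambda_i}(L_i-\lambda_it)\,dt\Big)=\exp(-\theta_iL_i^2).
\]
The end of the chain can rest on $j$'s true commitment if $z_j$ is larger than this. The proof of part (ii) shows that no other sunspot does better.

\section{Endogenous demands}\label{sec:demands}

We now add AG's announcement stage. Player $i$ has a finite set of demands $C_i\subset(0,1)$. If she is behavioral, her demand is drawn independently from a distribution $\pi_i$ with full support on $C_i$. Player $1$ announces some $\alpha_1\in C_1$. Player $2$ either accepts, which gives payoffs $(\alpha_1,1-\alpha_1)$, or announces some $\alpha_2\in C_2$ with $\alpha_1+\alpha_2>1$. Behavioral types announce their own demands, except that a behavioral player $2$ accepts when the demands are compatible. After incompatible announcements, the players observe a sunspot that is independent of the types and the announcements, and they play the concession game. An equilibrium is a Bayes--Nash equilibrium of the whole game. Every pair of incompatible announcements has positive probability, so there is no freedom in choosing beliefs.

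Take a sequence of priors with $z_1,z_2\to0$ along which the limits
\[
\uv_i:=\lim\frac{2r_jL_j}{2r_jL_j+r_iL_i^2}\in[0,1]
\]
exist. At most one of them is positive.

\begin{proposition}[Endogenous demands]\label{prop:demands}
Along this sequence:
\begin{enumerate}
\item[(i)] For any sunspots and equilibria, the payoffs of the rational types satisfy $\limsup(v_1+v_2)\le1$ and $\liminf v_i\ge\alpha_i$ for every $\alpha_i\in C_i$ with $\alpha_i<\uv_i$.
\item[(ii)] Let $v_1>\uv_1$, $v_2>\uv_2$ and $v_1+v_2<1$. If each $C_i$ contains a point of $(1-v_j,\,1-\uv_j)$, there are finite sunspots and equilibria whose payoffs converge to $(v_1,v_2)$.
\end{enumerate}
\end{proposition}

As the sets of demands become dense, the limit payoffs thus fill out exactly
\[
\{(v_1,v_2):\ v_1\ge\uv_1,\ v_2\ge\uv_2,\ v_1+v_2\le1\}.
\]
When $L_1/L_2$ stays bounded away from zero and infinity, $\uv_1=\uv_2=0$ and this is the whole feasible set. Patience then guarantees nothing. It matters again at the quadratic scale: if $L_j/L_i^2\to\kappa$, player $i$ is assured of the share $2\kappa r_j/(2\kappa r_j+r_i)$ and of no more.

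\section{Discussion and robustness}\label{sec:discussion}

\paragraph{Informative signals.}
Proposition~\ref{prop:main}(ii) rests on a bound that holds at fixed priors and under any common prior over types and signals (Proposition~\ref{prop:bound}). Types may be correlated, and signals may be informative about them. The bound requires only that $j$ is behavioral with probability at most $z_j$, and that a rational $j$ always assigns probability at least $z_i$ to $i$ being behavioral. Above the threshold, $j$ concedes almost immediately under every such information structure. Below it, sunspots already make $i$ lose. Allowing this larger class therefore leaves the threshold where it is.

\paragraph{Signals that arrive over time.}
It does matter that the signals arrive before the concession stage begins. Suppose instead that a device can send each player a private message at a random date. The device still takes no reports, does not observe play and is independent of the types.

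\begin{proposition}[Timed messages]\label{prop:timed}
Fix the demands and a player $i$. Along any sequence with $z_1,z_2\ge0$ and $0<\max\{z_1,z_2\}\to0$, there are devices with one timed message per player, and equilibria, in which $i$'s payoff converges to $\alpha_i$.
\end{proposition}

In particular, a player who is known to be rational can defeat one who may be behavioral. With timed messages, silence is itself evidence that the opponent has not yet been told to concede, so waiting need not build a reputation.

\paragraph{Remaining cases.}
We do not treat the boundary case $L_j/L_i^2\to\theta_i$ of Proposition~\ref{prop:main}. Proposition~\ref{prop:demands}(ii) uses signals observed after the announcements, and we do not know whether it holds when all signals precede them. All of our results concern the continuous-time game.

\appendix
\section{Appendix: Proofs}

\subsection{Notation and Preliminaries}

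\paragraph{The gain from waiting.}
We represent $i$'s belief about $j$'s concession time by a finite measure $\nu$ on $[0,\infty]$, with total mass $|\nu|$. We write $\delta_s$ for a unit mass at $s$. Define
\[
\Gamma_i(t;\nu):=\frac1D\int\big(u_i(t,s)-\beta_i\big)\,\nu(ds).
\]
This is linear in $\nu$. Its maximizers are $i$'s best responses to $\nu/|\nu|$, so beliefs need not be normalized.

Let $\bar\nu(t):=\nu((t,\infty])+\frac12\nu(\{t\})$. Since $r_i+\lambda_j=r_i\alpha_i/D$, checking point masses and integrating gives
\begin{equation}\label{eq:gain}
\Gamma_i(t;\nu)=|\nu|-e^{-r_it}\bar\nu(t)-(r_i+\lambda_j)\int_0^te^{-r_is}\bar\nu(s)\,ds .
\end{equation}
If $\nu$ has a density $f$, this becomes
\begin{equation}\label{eq:density}
\Gamma_i(t;\nu)=\int_0^te^{-r_is}\big(f(s)-\lambda_j\bar\nu(s)\big)\,ds .
\end{equation}
Finally, set
\[
\varphi_i(t):=\frac{\beta_i}{D}\big(1-e^{-r_it}\big)=\int_0^t\lambda_je^{-r_is}\,ds,
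\qquad
\eps_i:=\frac{z_i}{1-z_i},
\]
and fix $\bar T>0$ such that $\alpha_ie^{-r_i\bar T}\le\beta_i/2$ for both $i$.

\begin{lemma}\label{lem:blocks}
For each player $i$ and each $T>0$:
\begin{enumerate}
\item[(i)] $\Gamma_i(t;G_j^T)=\varphi_i(\min\{t,T\})$.
\item[(ii)] If the density of $\nu$ is that of $G_j^T$ times a bounded, nonnegative, nonincreasing function, then $\Gamma_i(\cdot;\nu)$ is nondecreasing, and it is constant on $[T,\infty]$.
\item[(iii)] If $\nu$ is a probability on $(T+d_i,\infty]$, then $\Gamma_i(t;\nu)\le-\varphi_i(\min\{t,T\})$, with equality for $t\le T$.
\item[(iv)] $\Gamma_i(0;\delta_0)=\frac12$, and $\Gamma_i(t;\delta_0)=1$ for $t>0$.
\item[(v)] Every $\nu$ satisfies $\Gamma_i(t;\nu)\ge-|\nu|\varphi_i(t)$. If $\nu$ is carried by $(\bar T,\infty]$, then also $\Gamma_i(t;\nu)\le-\frac12|\nu|\varphi_i(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu=G_j^T$ and $s<T$ we have $\bar\nu(s)=e^{\lambda_j(T-s)}-1$, so $f(s)-\lambda_j\bar\nu(s)=\lambda_j$. Both $f$ and $\bar\nu$ vanish after $T$. Now \eqref{eq:density} gives (i). If the density is multiplied by a nonincreasing $c(\cdot)\ge0$, then $\bar\nu(s)\le c(s)(e^{\lambda_j(T-s)}-1)$ for $s<T$. Hence $f-\lambda_j\bar\nu\ge0$, which gives (ii).

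For (iii), let $s>T+d_i$. If $t\le T$, then $u_i(t,s)=\beta_ie^{-r_it}$. If $t>T$, then $u_i(t,s)\le\max\{\beta_ie^{-r_it},\alpha_ie^{-r_is}\}\le\beta_ie^{-r_iT}$. Part (iv) follows from the definition of $u_i$.

For (v), we always have $u_i(t,s)\ge\beta_ie^{-r_it}$, with equality when $t<s$. When $t\ge s>\bar T$, we have $u_i(t,s)\le\beta_i/2$, so $(u_i(t,s)-\beta_i)/D\le-\varphi_i(\infty)/2\le-\varphi_i(t)/2$.
\end{proof}

\paragraph{Elementary payoff bounds.}
Conceding at time $0$ yields at least $\beta_i$. Realized payoffs lie in $[0,1]$, and they sum to at most one when both players are rational. Hence every $v\in\cE(z)$ satisfies
\begin{equation}\label{eq:outer}
v_i\ge\beta_i,\qquad v_1+v_2\le1+z_1+z_2 .
\end{equation}

\paragraph{Proof roadmap.}
Section~\ref{app:chain} builds an equilibrium from any deadlines and weights that satisfy four conditions, and deduces Proposition~\ref{prop:seven}. Section~\ref{app:bound} bounds the probability of delay under an arbitrary information structure. Section~\ref{app:main} shows that the two results meet at $\theta_i$. The last two sections prove Propositions~\ref{prop:demands} and~\ref{prop:timed}.

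\subsection{Proposition~\ref{prop:chain} and its proof}\label{app:chain}

Fix $\eta>0$, deadlines $\eta<T_1<\dots<T_N$, weights $w_1,\dots,w_N>0$ and cutoffs $n_1,n_2\in\{1,\dots,N-1\}$. Write
\[
G_{i,k}:=G_i^{T_k},\qquad M_{i,k}:=|G_{i,k}|=e^{\lambda_iT_k}-1,\qquad m_i:=e^{\lambda_i\eta}-1 .
\]

\paragraph{Signals and strategies.}
Each player's signals are $0$ and, for each round $k=1,\dots,N$, the two signals $k^-$ and $k^+$. Let $g_i^{k^-}$ and $g_i^{k^+}$ be the restrictions of $G_{i,k}$ to $(0,T_k-\eta]$ and to $(T_k-\eta,T_k]$. Note that $|g_i^{k^+}|=m_i$. A rational player $i$ concedes at time $0$ after signal $0$. After any other signal $x$, she draws her time from $g_i^x/|g_i^x|$.

Player $i$'s \emph{backed} signals are $k^-$ for $k\le n_i$ and $k^+$ for $k<n_i$. Her other nonzero signals are \emph{padded}.

\paragraph{Coefficients.}
For each nonzero signal $x$ of player $i$, we define a measure $H_i^x$ and numbers $c_i^x,b_i^x,p_i^x$ by recursion on the round $k$ of $x$. If $x=k^+$ with $k\ge2$, let
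\[
H_i^x:=\frac1{m_i}\Big(b_j^{(k-1)^-}g_j^{(k-1)^-}+b_j^{(k-1)^+}g_j^{(k-1)^+}\Big).
\]
Otherwise let $H_i^x:=0$. Then set
\begin{equation}\label{eq:coeff}
c_i^x:=w_k-\eps_j\big(w_kM_{j,k}+|H_i^x|\big),\qquad
(b_i^x,p_i^x):=
\begin{cases}
\big(c_i^x/(1+\eps_j),\,0\big)&x\text{ backed},\\
\big(0,\,c_i^x/\eps_j\big)&x\text{ padded}.
\end{cases}
\end{equation}

\paragraph{The sunspot.}
The probability of a pair of signals is proportional to its weight, given as follows.
\begin{enumerate}
\item[(W1)] If $x$ and $y$ both belong to round $k$, the pair $(x_1,x_2)=(x,y)$ has weight $w_k|g_1^x||g_2^y|$.
\item[(W2)] If $x$ is a backed signal of $i$ in round $k$, the pair $(x_i,x_j)=(x,(k+1)^+)$ has weight $b_i^x|g_i^x|$.
\item[(W3)] If $x$ is a padded signal of $i$, the pair $(x_i,x_j)=(x,0)$ has weight $p_i^x|g_i^x|$.
\end{enumerate}
These pairs are distinct. All other pairs have weight zero.

\begin{appprop}[The general construction]\label{prop:chain}
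Suppose that for each player $i$:
\begin{enumerate}
\item[(a)] $T_1\ge\bar T+\eta$, all gaps $T_{k+1}-T_k$ are at least $\eta$, and $T_{k+1}-T_k\ge\eta+d_i$ for $k\le n_i$;
\item[(b)] $\eps_ie^{\lambda_iT_N}\le1/4$;
\item[(c)] $w_{k+1}\ge(4/m_j)\,\eps_ie^{\lambda_iT_k}\,w_k$ for $k\le n_i$;
\item[(d)] $\sum_{k>n_i}w_k\le m_iw_{n_i}/\big(4(1+m_i)\big)$.
\end{enumerate}
Then $w_k/2\le c_i^x\le w_k$ for every signal $x$ of round $k$, and the strategies above form an equilibrium for the sunspot (W1)--(W3).
\end{appprop}

\begin{proof}
\textbf{Step 1: the coefficients.}
We use induction on $k$. By (b), $\eps_jw_kM_{j,k}\le w_k/4$. By the induction hypothesis, $H_i^x$ is a nonnegative measure. It is zero unless $1\le k-1\le n_j$, and in that case (c) for player $j$ gives
\[
\eps_j|H_i^x|\le\eps_jw_{k-1}M_{j,k-1}/m_i\le w_k/4 .
\]
Thus $w_k/2\le c_i^x\le w_k$, and all weights are nonnegative. Since $H_i^{k^-}=0$, we have $c_i^{k^-}\ge c_i^{k^+}$. Also, $k^-$ is backed whenever $k^+$ is. Therefore
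\begin{equation}\label{eq:mono}
b_i^{k^-}\ge b_i^{k^+}\ge0 .
\end{equation}

\medskip\noindent\textbf{Step 2: nonzero signals.}
Let $i$ hold a signal $x$ of round $k$. Multiply the weight of each pair $(x,y)$ by the distribution of $j$'s time after $y$, sum over $y$, and divide by $|g_i^x|$. This shows that a rational opponent's time has a distribution proportional to
\[
\mu:=w_kG_{j,k}+\frac{b_i^x}{m_j}\,g_j^{(k+1)^+}+p_i^x\delta_0+H_i^x ,
\]
where the second term is absent if $x$ is padded. The first three terms come from (W1), (W2) and (W3). The last comes from (W2) applied to player $j$. Types are independent of signals, so $i$'s belief is proportional to $\nu:=\mu+\eps_j|\mu|\delta_\infty$.

The second term of $\mu$ and the mass at infinity together have mass
\[
b_i^x+\eps_j|\mu|=(1+\eps_j)b_i^x+\eps_jp_i^x+\eps_j\big(w_kM_{j,k}+|H_i^x|\big)=w_k,
\]
by \eqref{eq:coeff}. By (a), both are carried by $(T_k+d_i,\infty]$. Hence, for some probability $\rho$ on $(T_k+d_i,\infty]$,
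\[
\nu=w_k(G_{j,k}+\rho)+p_i^x\delta_0+H_i^x .
\]
By Lemma~\ref{lem:blocks}(i) and (iii), every $t\in[0,T_k]$ maximizes the gain against the first term. By Lemma~\ref{lem:blocks}(iv), every $t>0$ maximizes the gain against the second. The third term is zero unless $x=k^+$ with $k\ge2$. In that case, by \eqref{eq:mono} and Lemma~\ref{lem:blocks}(ii), every $t\ge T_{k-1}$ maximizes the gain against it, and the prescribed times exceed $T_k-\eta\ge T_{k-1}$. So each prescribed time maximizes all three gains, and hence their sum.

\medskip\noindent\textbf{Step 3: the zero signal.}
Let $j$ hold signal $0$. His belief is proportional to
\[
\nu=\sum_{x\text{ padded}}p_i^xg_i^x+a\,\delta_\infty
\]
for some $a\ge0$. There is no mass at time $0$, so $\Gamma_j(0;\nu)=0$. The mass at infinity contributes $-a\varphi_j(t)\le0$ to $\Gamma_j(t;\nu)$. By (a) and Lemma~\ref{lem:blocks}(i) and (v),
\[
\Gamma_j(t;g_i^{k^+})\le-\tfrac12m_i\varphi_j(t),\qquad
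\Gamma_j(t;g_i^{k^-})=\Gamma_j(t;G_{i,k})-\Gamma_j(t;g_i^{k^+})\le(1+m_i)\varphi_j(t).
\]
The padded signals are $n_i^+$ and those of rounds $k>n_i$. By Step 1, their coefficients lie between $w_k/(2\eps_j)$ and $w_k/\eps_j$. Dropping the nonpositive terms for $k^+$ with $k>n_i$, we obtain
\[
\Gamma_j(t;\nu)\le\frac{\varphi_j(t)}{\eps_j}\Big(-\frac{m_iw_{n_i}}4+(1+m_i)\sum_{k>n_i}w_k\Big)\le0
\]
by (d). Conceding at time $0$ is optimal.
\end{proof}

We record the total weights. In round $k$, the pairs in (W1) have total weight $w_kM_{1,k}M_{2,k}$, and those in (W2) have total weight at most $w_k(M_{1,k}+M_{2,k})$. The sum of the two is at most $w_ke^{(\lambda_1+\lambda_2)T_k}$. Let $\Pi_i$ be the weight of the event $\{x_j=0\}$. On this event a rational $j$ concedes at once and $i$ does not. By (W3),
\begin{equation}\label{eq:Pi}
\frac{m_iw_{n_i}}{2\eps_j}\ \le\ \Pi_i\ \le\ \frac1{\eps_j}\sum_{k\ge n_i}w_ke^{\lambda_iT_k}.
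\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:seven}]
Take $N=3$, $\eta=1$, $T_1=\bar T+1$, and both gaps equal to $1+\max\{d_1,d_2\}$. Let $n_i=1$, $n_j=2$ and $w_k=(A\bar z)^{k-1}$. Condition (a) holds. For a sufficiently large constant $A$, condition (c) holds whenever $\bar z\le1/2$. Conditions (b) and (d) then hold for small $\bar z$.

The weights in (W1) and (W2) are $O(1)$. By \eqref{eq:Pi} and $\eps_i\ge\bar z/B$, so is $\Pi_j$. On the other hand, $\Pi_i\ge m_i/(4\bar z)$. Hence $\Pr(x_j\ne0)=O(\bar z)$, which gives (i). Replacing $x_j$ by the constant $0$ produces independent signals and changes the pair with probability $O(\bar z)$. This gives (ii).
\end{proof}

\subsection{Proposition~\ref{prop:bound} and its proof}\label{app:bound}

In this section, types and signals have an arbitrary joint distribution. Each player observes her own type and signal before time $0$. Let $\sigma_i$ be $i$'s planned concession time, with $\sigma_i=\infty$ if she is behavioral.

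\begin{appprop}[A bound on delay]\label{prop:bound}
Fix $i$ and $h\in(0,d_i/2)$. There is a constant $A$, depending only on $h$, the demands and the discount rates, with the following property. Suppose that $j$ is behavioral with probability at most $z_j$. Suppose also that, after almost every signal, a rational $j$ assigns probability at least $z_i=e^{-L_i}>0$ to $i$ being behavioral. Then in every equilibrium
\[
\Pr(j\text{ is rational and }\sigma_j>h)\ \le\ z_j\exp\Big(\frac{L_i^2}{2\lambda_i(d_i-2h)}+A(1+L_i)\Big).
\]
\end{appprop}

The proof combines two incentive constraints. A player who waits must expect concessions, and a player who concedes must expect resistance.

\begin{lemma}\label{lem:wait}
Let $\nu$ be a probability with $\nu(\{\infty\})\ge z_i$, and let $t$ maximize $\Gamma_j(\cdot;\nu)$.
\begin{enumerate}
\item[(i)] For every finite $s\le t$, $\nu([s,\infty])\le e^{1-\lambda_is}$. In particular, $t\le(L_i+1)/\lambda_i$.
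\item[(ii)] If $0\le s\le t-h$, then $\nu([s,t])\ge\varphi_j(h)\,z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K:=r_j+\lambda_i$. The bound is trivial for $s\le1/K$, so assume $1/K<s\le t$. Define
\[
W(u):=e^{-r_ju}\nu([u,\infty]),\qquad I(u):=\int_u^tW(y)\,dy .
\]
The function $W$ is nonincreasing. It is at least $e^{-r_ju}\bar\nu(u)$, with equality outside a countable set. By \eqref{eq:gain}, the inequality $\Gamma_j(t;\nu)\ge\Gamma_j(u;\nu)$ therefore implies $W(u)\ge KI(u)$ for every $u<t$. Thus $I(0)\le1/K$ and $I'\le-KI$ almost everywhere, so $I(u)\le e^{-Ku}/K$. By monotonicity,
\[
W(s)\le KI(s-1/K)\le e^{1-Ks},
\]
which is the first claim. The second follows because $\nu([s,\infty])\ge z_i$.

(ii) By (i), $t$ is finite. Consider the difference $u_j(t,y)-u_j(s,y)$ as a function of the opponent's time $y$. It is zero for $y<s$ and at most $De^{-r_js}$ for $y\in[s,t]$. For $y>t$ it equals $-\beta_j(e^{-r_js}-e^{-r_jt})$, which is at most $-De^{-r_js}\varphi_j(h)$. Its integral is nonnegative, and $\nu((t,\infty])\ge z_i$.
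\end{proof}

\begin{lemma}\label{lem:concede}
There is a constant $A_0$, depending only on $h$, the demands and the discount rates, such that if $t<\infty$ maximizes $\Gamma_i(\cdot;\nu)$, then
\[
\nu([t,\infty])\le A_0\,\nu\big((t+d_i-h,\infty]\big).
\]
\end{lemma}

\begin{proof}
Consider conceding at $t+d_i$ instead of $t$, and measure payoffs in time-$t$ units. Against $y<t$, nothing changes. Against $y=t$, the deviation gains $D/2$. Against $y\in(t,t+d_i-h]$, it gains at least $\alpha_ie^{-r_i(d_i-h)}-\beta_i=\beta_i(e^{r_ih}-1)$. Against any later $y$, it loses at most $\beta_i$. With $c:=\min\{D/2,\beta_i(e^{r_ih}-1)\}$, optimality of $t$ gives
\[
c\,\nu([t,t+d_i-h])\le\beta_i\,\nu\big((t+d_i-h,\infty]\big).
\]
Take $A_0=1+\beta_i/c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
For $s\ge0$, define
\[
Q(s):=\Pr(j\text{ is rational},\ \sigma_j>s),\qquad
E_s:=\{s\le\sigma_i\le\sigma_j,\ \sigma_i<\infty\}.
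\]
Conditional on a rational player's signal and planned time, that time is almost surely a best response to the conditional distribution of the opponent's time. So the lemmas apply conditionally.

\medskip\noindent\textbf{Step 1: a recursion.}
Condition on $j$'s type, signal and time. Lemma~\ref{lem:wait}(ii) gives
\[
\Pr(E_s)\ge\varphi_j(h)\,z_i\,Q(s+h).
\]
Next condition on $i$'s type, signal and time, noting that $\sigma_i<\infty$ only if $i$ is rational. Lemma~\ref{lem:concede} gives
\begin{align*}
\Pr(E_s)&\le A_0\Pr\big(s\le\sigma_i<\infty,\ \sigma_j>\sigma_i+d_i-h\big)\\
&\le A_0\Big(z_j+\Pr\big(j\text{ is rational},\ \sigma_j>s+d_i-h,\ \sigma_i\ge s\big)\Big)\\
&\le A_0\Big(z_j+e^{1-\lambda_is}\,Q(s+d_i-h)\Big).
\end{align*}
The last line uses Lemma~\ref{lem:wait}(i), again conditionally on $j$'s type, signal and time. Let $\Delta:=d_i-2h$ and $Q_k:=Q(h+k\Delta)$. Taking $s=k\Delta$ and $A_1:=\max\{1,eA_0/\varphi_j(h)\}$, we obtain
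\begin{equation}\label{eq:rec}
Q_k\le A_1e^{L_i}z_j+A_1e^{L_i-\lambda_ik\Delta}\,Q_{k+1},\qquad k=0,1,\dots
\end{equation}

\medskip\noindent\textbf{Step 2: iteration.}
By Lemma~\ref{lem:wait}(i), $Q_N=0$ for $N:=\lceil(L_i+1)/(\lambda_i\Delta)\rceil$. Comparison with an integral gives
\[
\sum_{k\ge0}\max\{L_i-\lambda_ik\Delta,\,0\}\le L_i+\frac{L_i^2}{2\lambda_i\Delta}.
\]
Iterating \eqref{eq:rec} therefore yields
\[
Q_0\le A_1e^{L_i}z_j\sum_{n=0}^{N-1}\prod_{k=0}^{n-1}A_1e^{L_i-\lambda_ik\Delta}
\le z_j\,NA_1^N\exp\Big(2L_i+\frac{L_i^2}{2\lambda_i\Delta}\Big).
\]
Since $N$ is at most a constant times $1+L_i$, this is the stated bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{app:main}

\begin{proof}[Proof of part (i)]
It suffices to approach each of the three vertices of $\cV$ with finite sunspots. Public lotteries over three such equilibria then eventually cover any compact subset of the interior, and \eqref{eq:outer} gives Hausdorff convergence. By splitting the sequence in two and relabeling the players, we may assume $L_2/\lambda_2\le L_1/\lambda_1$ throughout. We may also assume $z_1,z_2\le1/2$.

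\medskip\noindent\textbf{Step 1: deadlines and weights.}
Fix $\eta\in(0,1)$ so small that, with $\Delta:=d_2+\eta$,
\begin{equation}\label{eq:eta}
\limsup\frac{L_1}{L_2^2}<\frac{1-\eta^2}{2\lambda_2\Delta}.
\end{equation}
Fix $T_1\ge\bar T+\eta$ and an integer $\bar n>1+\max\{1,\lambda_2/\lambda_1\}$. Let $J_k:=\{1,2\}$ for $k\le\bar n$ and $J_k:=\{2\}$ for $k>\bar n$. With $w_1:=1$ and $A:=4/\min\{m_1,m_2\}$, define
\[
T_{k+1}:=T_k+\eta+\max_{i\in J_k}d_i,\qquad
w_{k+1}:=A\,w_k\max_{i\in J_k}\eps_ie^{\lambda_iT_k}.
\]
Let $N$ be the largest $k$ with $T_k\le(1-\eta)L_2/\lambda_2$. Then
\begin{equation}\label{eq:N}
T_k=k\Delta+O(1),\qquad N=\frac{(1-\eta)L_2}{\lambda_2\Delta}+O(1),
\end{equation}
where the $O(1)$ terms are bounded uniformly in $k$ and along the sequence. For both $i$ and all $k\le N$ we have $\lambda_iT_k\le(1-\eta)L_i$. Hence $\eps_ie^{\lambda_iT_k}\le2z_i^{\eta}\to0$, and so
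\begin{equation}\label{eq:ratio}
\max_{k<N}\ w_{k+1}/w_k\to0 .
\end{equation}
Far enough along the sequence, $\bar n<N$ and Proposition~\ref{prop:chain} applies to all cutoffs with $n_1\le\bar n$ and $n_2\le N-1$. Indeed, (a) and (c) hold by construction, (b) was just shown, and (d) follows from \eqref{eq:ratio}.

\medskip\noindent\textbf{Step 2: total weights.}
The gaps between deadlines are bounded, so \eqref{eq:ratio} implies
\[
\sum_{k=2}^Nw_ke^{(\lambda_1+\lambda_2)T_k}\to0 .
\]
Thus the weight in (W1) and (W2) from rounds $k\ge2$ vanishes, while that from round $1$ stays bounded. For the same reason, \eqref{eq:Pi} eventually gives $\Pi_i\le2w_{n_i}e^{\lambda_iT_{n_i}}/\eps_j$. We need three cases.

If $n_i=1$, then $\Pi_i\ge m_i/(2\eps_j)\to\infty$.

If $n_1=\bar n$, then $\Pi_1\to0$. Indeed, $z_1\le z_2^{\lambda_1/\lambda_2}$, so the choice of $\bar n$ gives $w_{\bar n}=O(\max\{z_1,z_2\}^{\bar n-1})=o(z_2)$, while $T_{\bar n}$ is fixed.

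If $n_2=N-1$, then $\Pi_2\to0$. To see this, note that the first $\bar n$ ratios $w_{k+1}/w_k$ are eventually below one. By \eqref{eq:N},
\begin{align*}
\log w_{N-1}&\le\sum_{k=\bar n+1}^{N-2}\big(\log(2A)-L_2+\lambda_2T_k\big)\\
&=-NL_2+\tfrac12\lambda_2\Delta N^2+O(L_2)
=-\frac{(1-\eta^2)L_2^2}{2\lambda_2\Delta}+O(L_2).
\end{align*}
Therefore $\log\Pi_2\le\log2+\log w_{N-1}+L_2+L_1\to-\infty$, by \eqref{eq:eta}.

\medskip\noindent\textbf{Step 3: the vertices.}
With $(n_1,n_2)=(1,N-1)$, the weight $\Pi_1$ diverges and the remaining weight is bounded. So $\Pr(x_2=0)\to1$, and payoffs converge to $(\alpha_1,\beta_2)$. In the same way, $(n_1,n_2)=(\bar n,1)$ gives $\Pr(x_1=0)\to1$, and payoffs converge to $(\beta_1,\alpha_2)$.

With $(n_1,n_2)=(\bar n,N-1)$, both $\Pi_1$ and $\Pi_2$ vanish. The probability that both signals belong to round $1$ then has lower limit at least
\[
\frac{M_{1,1}M_{2,1}}{M_{1,1}M_{2,1}+M_{1,1}+M_{2,1}}.
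\]
Conditional on this event, the rational players' times are independent, with distributions $G_{i,1}/M_{i,1}$. By Lemma~\ref{lem:blocks}(i), player $i$ receives at most $\beta_i(1+1/M_{j,1})$ against a rational opponent. She receives at most $\beta_i$ against a behavioral one. We may fix $T_1$, and hence $M_{1,1}$ and $M_{2,1}$, as large as we like. Together with \eqref{eq:outer}, this shows that the distance from $(\beta_1,\beta_2)$ to the payoffs of finite sunspots tends to zero.
\end{proof}

\begin{proof}[Proof of part (ii)]
For every sufficiently small $h>0$,
\[
\liminf\frac{L_j}{L_i^2}>\frac1{2\lambda_i(d_i-2h)}.
\]
Proposition~\ref{prop:bound} then shows that $\Pr(\sigma_j>h)\to0$, uniformly over sunspots and equilibria. The time $\sigma_j$ is independent of $i$'s type. By conceding at $2h$ after every signal, a rational $i$ thus obtains at least $\alpha_ie^{-r_ih}\Pr(\sigma_j\le h)$. Since $h$ is arbitrarily small, her lowest equilibrium payoff converges to $\alpha_i$. The bounds \eqref{eq:outer} force $j$'s payoff to converge to $\beta_j=1-\alpha_i$.
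\end{proof}

\subsection{Proof of Proposition~\ref{prop:demands}}

Define the increasing function
\[
\psi_i(y):=\frac{r_i\,y}{2r_j(1-y)},\qquad\psi_i(1):=\infty .
\]
The definition of $\uv_i$ says that $L_j/L_i^2\to\psi_i(\uv_i)$. For incompatible demands, the logarithmic mean $(\alpha_i-\beta_i)/\log(\alpha_i/\beta_i)$ lies strictly between $\beta_i$ and $\alpha_i$. Hence the threshold of that concession game satisfies
\begin{equation}\label{eq:psi}
\psi_i(1-\alpha_j)<\theta_i<\psi_i(\alpha_i).
\end{equation}

\begin{proof}[Proof of part (i)]
The bound on $v_1+v_2$ follows as in \eqref{eq:outer}. Fix $\alpha_i\in C_i$ with $\alpha_i<\uv_i$, and a small $h>0$. For each $\alpha_j\in C_j$ incompatible with $\alpha_i$, let $q(\alpha_j)$ be the probability that $j$ is rational, announces $\alpha_j$ and plans to wait beyond $h$, given that $i$ is the behavioral type $\alpha_i$.

Let $P>0$ be the probability of the announcements $(\alpha_i,\alpha_j)$, and condition on them. Then $j$ is behavioral with probability at most $z_j/P$. A rational $j$ assigns probability at least $z_i\pi_i(\alpha_i)$ to $i$ being behavioral. Rational players who reach this history almost surely choose best responses. Applying Proposition~\ref{prop:bound} and multiplying by $P$ gives
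\[
z_i\pi_i(\alpha_i)\,q(\alpha_j)\le z_j\exp\Big(\frac{L_i^2}{2\lambda_i(d_i-2h)}+O(L_i)\Big).
\]
By \eqref{eq:psi}, $\lim L_j/L_i^2>\psi_i(\alpha_i)>\theta_i$. So for small $h$, $q(\alpha_j)\to0$ for each of the finitely many $\alpha_j$.

A rational $i$ can imitate type $\alpha_i$ at the announcement stage and then concede at $2h$. An agreement at the announcement stage gives her at least $\alpha_i$. Her payoff is therefore at least
\[
\alpha_ie^{-r_ih}\Big(1-z_j-\sum_{\alpha_j}q(\alpha_j)\Big).
\]
Pass to the limit, and then let $h\downarrow0$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Choose $a_i\in C_i\cap(1-v_j,1-\uv_j)$. Then $a_i>1-v_j>v_i$.

\medskip\noindent\textbf{Step 1: announcements.}
Let $\widehat C_1:=\{\alpha_1\in C_1:\alpha_1>v_1\}$, which contains $a_1$. For each $\alpha_1\in\widehat C_1$, fix a target payoff $y(\alpha_1)\in(1-\alpha_1,1-v_1)$ for player $2$, with $y(a_1)=v_2$. Let $\widehat C_2(\alpha_1):=\{\alpha_2\in C_2:\alpha_2>y(\alpha_1)\}$. This set contains $a_2$, and all its elements are incompatible with $\alpha_1$.

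Put $\bar z:=\max\{z_1,z_2\}$, $L:=\min\{L_1,L_2\}$ and $\mu_i:=z_i/(\bar zL)$, so that $\mu_i\to0$. A rational player $1$ announces each element of $\widehat C_1\setminus\{a_1\}$ with probability $\mu_1$, and otherwise announces $a_1$. After $\alpha_1\in\widehat C_1$, a rational player $2$ announces each element of $\widehat C_2(\alpha_1)\setminus\{a_2\}$ with probability $\mu_2$, and otherwise announces $a_2$. Any other announcement is made only by a behavioral type. A rational opponent answers it by accepting or conceding at once, which is optimal.

\medskip\noindent\textbf{Step 2: posteriors.}
Fix $\alpha_1\in\widehat C_1$ and $\alpha_2\in\widehat C_2(\alpha_1)$. Given these announcements, types are independent. Let $e^{-\widehat L_i}$ be the posterior probability that $i$ is behavioral. If $\alpha_i=a_i$, this posterior is of order $z_i$, so $\widehat L_i\sim L_i$. Otherwise it is of order $z_i/\mu_i=\bar zL$, so $\widehat L_i\sim L$. In both cases $\widehat L_i\ge(1-o(1))L$.

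If $\alpha_j\ne a_j$, it follows that $\widehat L_j/\widehat L_i^2\to0$. If $\alpha_j=a_j$, then \eqref{eq:psi} gives
\[
\limsup\frac{\widehat L_j}{\widehat L_i^2}
\le\limsup\max\Big\{\frac{L_j}{L_i^2},\frac1{L_j}\Big\}
=\psi_i(\uv_i)<\psi_i(1-a_j)<\theta_i .
\]
So Proposition~\ref{prop:main}(i) applies to each of these finitely many concession games.

\medskip\noindent\textbf{Step 3: continuation play.}
Fix $\alpha_1\in\widehat C_1$. For each $\alpha_2\in\widehat C_2(\alpha_1)\setminus\{a_2\}$, fix a number $x\in(1-\alpha_2,1-y(\alpha_1))$. The point $(x,y(\alpha_1))$ is interior to the triangle of that game, so we can eventually select an equilibrium with exactly these payoffs.

The point $(v_1,y(\alpha_1))$ is interior to the triangle of the game $(\alpha_1,a_2)$, and the reply $a_2$ has probability tending to one. Hence there is $x=v_1+o(1)$ such that a continuation payoff of $x$ after $a_2$ makes player $1$'s expected payoff from announcing $\alpha_1$ exactly $v_1$. By the statement on compact subsets in Proposition~\ref{prop:main}(i), we can eventually select an equilibrium with payoffs $(x,y(\alpha_1))$.

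Draw the finite sunspots for the different pairs of demands independently. Each player observes her signal from all of them and acts only on the relevant one. This gives one finite sunspot that does not depend on the announcements.

\medskip\noindent\textbf{Step 4: incentives to announce.}
A rational player $1$ who continues optimally receives $v_1$ from each $\alpha_1\in\widehat C_1$. Any other announcement yields at most $\alpha_1\le v_1$. After $\alpha_1\in\widehat C_1$, a rational player $2$ receives $y(\alpha_1)$ from each element of $\widehat C_2(\alpha_1)$. Any other announcement yields at most $\alpha_2\le y(\alpha_1)$, and accepting yields $1-\alpha_1<y(\alpha_1)$. The profile is therefore an equilibrium. Player $1$ receives $v_1$. Since $a_1$ is announced with probability tending to one, player $2$'s payoff converges to $y(a_1)=v_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:timed}}

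\begin{proof}
By symmetry, it is enough to make player $1$ win. Let $d:=\max\{d_1,d_2\}$, $\bar z:=\max\{z_1,z_2\}$ and $q:=\sqrt{\bar z}$. Fix $\gamma>0$ and $c>0$ such that, for both $i$ and all small $\bar z$,
\begin{equation}\label{eq:gamma}
(1-z_j)\,\frac{\gamma}{\gamma+r_i}\cdot\frac{\alpha_i+\beta_i}2\ \ge\ \beta_i+c .
\end{equation}
The device draws a loser and a date $\xi$. With probability $1-q$, the loser is player $2$ and $\xi=0$. Otherwise, the loser is chosen by a fair coin, and $\xi$ is independently exponential with rate $\gamma$. The loser receives the message ``first'' at date $\xi$. The other player receives the message ``second'' at date $\xi+d$. A rational player concedes when her message arrives, and not before. Player $1$'s payoff under this profile converges to $\alpha_1$, so it remains to check optimality.

A player who receives ``first'' knows that her opponent will not concede for another $d$ units of time, so conceding is optimal. A player who receives ``second'' while the game is still going on faces a behavioral opponent almost surely, so conceding is again optimal.

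It remains to consider a plan to concede at some date $t$ if no message has arrived by then. This plan differs from obedience only if $i$ has no message at $t$ and $j$ has not conceded before $t$. That can happen in three ways. We measure payoffs in time-$t$ units.
\begin{enumerate}
\item The date $\xi$ exceeds $t$. This has probability $qe^{-\gamma t}$. Given this event, obedience yields at least $\beta_i+c$ by \eqref{eq:gamma}, while the deviation yields $\beta_i$.
\item Player $j$ is the loser, $j$ is behavioral, and $t-d<\xi\le t$. This has probability at most $z_j\Pr(\xi>t-d)\le\bar ze^{\gamma(d-t)}$. Obedience loses at most $1$.
\item Player $j$ is the loser, $j$ is rational, and $\xi=t$. Here obedience does better than the deviation.
\end{enumerate}
The expected advantage of obedience is thus at least $e^{-\gamma t}\big(c\sqrt{\bar z}-\bar ze^{\gamma d}\big)$. For small $\bar z$, this is positive for every $t$.
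\end{proof}

\end{document}
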